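\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACWO}{\mathsf{AC}_{\mathsf{WO}}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\LN}{\mathsf{LN}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\OEP}{\mathsf{OE}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
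\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Ordered Spaces, Lexicographic Powers, and Choice]
{Normality of Ordered Spaces,\\ Lexicographic Powers, and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Douwen showed that $\ZF$ does not prove the normality of linearly
ordered topological spaces, and asked whether that statement implies
the Axiom of Choice. In set theory with atoms it does not, but for a
reason which cannot apply in $\ZF$. We prove that the answer is
negative in $\ZF$ as well. All ordered spaces are normal exactly when
every linear order embeds in a lexicographic power $2^\kappa$, and we
construct such embeddings in two models where the reals cannot be
well-ordered. One is Cohen's first model, which satisfies the Boolean
Prime Ideal Theorem. The other satisfies choice for all well-ordered
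families. No model without choice can have all three properties.
\end{abstract}

\maketitle

\section*{Introduction}

Van Douwen's paper ``Horrors of topology without AC'' \cite{vD}
examines the role of choice in one of the basic theorems of general
topology:
\[
(\LN)\qquad\text{every linear order is normal in its order topology.}
\]
The usual proof picks a point in each member of a family of intervals.
Van Douwen showed that some form of choice is unavoidable, since $\ZF$
is consistent with the existence of a non-normal ordered space. He
also reformulated $\LN$ as a choice principle for the intervals of
complete linear orders, and raised the question whether $\LN$ implies
the full Axiom of Choice $\AC$; see also \cite{GT,HR}.

In set theory with atoms the answer is negative, see \cite{Krom,HR}:
in the basic Fraenkel model every linearly orderable set is
well-orderable, so the usual proof goes through. That argument cannot
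be carried over to $\ZF$, where the well-orderability of all linearly
orderable sets already implies $\AC$ \cite[Chapter~9]{JechAC}. A model
of $\ZF+\LN+\neg\AC$ must contain linear orders which cannot be
well-ordered, and it must separate the closed sets of all of them, at
every rank. To our knowledge no such model has been identified before.

In this paper we answer van Douwen's question for $\ZF$, assuming only
that $\ZF$ is consistent. Specifically:
\begin{enumerate}
\item $\LN$ holds in Cohen's first model. Hence $\LN$, even together
with the Boolean Prime Ideal Theorem, does not imply countable choice
for sets of reals.
\item $\LN$ holds in a model in which every well-ordered family of
non-empty sets has a choice function, so that Dependent Choice holds,
but the reals cannot be well-ordered. In that model every linear order
also has a well-ordered cofinal subset.
\end{enumerate}
The two results cannot be merged: $\LN$, the Boolean Prime Ideal
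Theorem and choice for well-ordered families together imply $\AC$.

Both proofs rest on choosing \emph{cuts} of intervals rather than
points. In the two models a linear order may have no point which is
definable from the parameters defining the order. But if it has at
least two points, it has a cut definable from those parameters. The
cut is found by comparing two independent generic copies of one point.

These results should be compared with the embeddings of Borel linear
orders in lexicographic powers due to Harrington, Marker and Shelah
\cite{HMS}, and with Kanovei's extension of them to definable orders
on the reals in Solovay's model \cite{Kanovei}. The idea of extracting
a definable initial segment from a pair of mutually generic points
comes from those papers. Here it is applied to all the linear orders
of a model of $\ZF$, whatever their underlying set, and without an
inaccessible cardinal.

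Section~\ref{recap} fixes the terminology. In Section~\ref{split} we
work in $\ZF$, and relate $\LN$ to the choice of cuts, to
lexicographic powers and to other choice principles.
Section~\ref{cohen} proves $\LN$ in Cohen's first model, and
Section~\ref{wo} proves it in the model with choice for well-ordered
families.

\section{Ordered spaces without choice: a brief recap}\label{recap}

We recall here the notions and the principles used in the paper. The
ambient theory is $\ZF$ unless we say otherwise.

A linear order $X$ always carries its order topology. A subset
$C\subseteq X$ is \dfn{convex} if it contains every point lying
between two of its points. For an ordinal $\kappa$, the set $2^\kappa$
of binary sequences of length $\kappa$ is ordered lexicographically.
An \dfn{embedding} of linear orders is a strictly increasing function;
it need not be continuous.

\begin{defi}
A \dfn{cut} of a linear order $C$ is an initial segment $I$ of $C$
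with $\emptyset\neq I\neq C$. A \dfn{splitting} of a linear order $X$
is a function which assigns a cut of $C$ to each convex
$C\subseteq X$ with at least two points.
\end{defi}

\begin{exas}\label{exs}
(a) If the set $X$ can be well-ordered, then the linear order $X$ has
a splitting. Given $C$, let $x$ be the first point of $C$, in a fixed
well-ordering, which is not the maximum of $C$, and take
$\{z\in C\mid z\leq x\}$.

\noindent(b) The real line has a splitting, whether or not it can be
well-ordered. Cut $C$ at the first rational number in its interior.
\end{exas}

We use monotone normality \cite{HLZ} in the pointwise form due to
Borges \cite{Borges}.

\begin{defi}
A $T_1$ space is \dfn{monotonically normal} if there is a function
$\mu$ which assigns to each open set $U$ and each $x\in U$ an open set
$\mu(x,U)$ with $x\in\mu(x,U)\subseteq U$, in such a way that
\[
x\notin V\ \text{ and }\ y\notin U\quad\text{imply}\quad
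\mu(x,U)\cap\mu(y,V)=\emptyset .
\]
\end{defi}

\begin{rem}\label{mn}
No choice is needed to see that a monotonically normal space $X$ is
normal. Disjoint closed sets $P$ and $Q$ are separated by
\[
\bigcup_{x\in P}\mu(x,X\setminus Q)\qquad\text{and}\qquad
\bigcup_{y\in Q}\mu(y,X\setminus P).
\]
\end{rem}

Besides $\LN$ and $\AC$ we consider the following principles.
\begin{description}
\item[$\ACWO$] Every family of non-empty sets indexed by an ordinal
has a choice function.
\item[$\OEP$] Every partial order extends to a linear order on the
same set.
\item[$\CF$] Every linear order has a well-ordered cofinal subset.
\end{description}
The Boolean Prime Ideal Theorem $\BPI$ implies $\OEP$, and $\ACWO$
implies Dependent Choice $\DC$; see \cite[Chapters~2 and~8]{JechAC}.

For a finite list of sets $\bar p$, we write $\OD(\bar p)$ for the
class of sets definable from ordinals and $\bar p$. That class is
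definable from $\bar p$, and it has a canonical well-ordering which is
definable from $\bar p$ uniformly \cite[Chapter~13]{JechST}. When we
say that a linear order is in $\OD(\bar p)$, this applies both to the
underlying set and to the order relation. We write $\LL$ for the
constructible universe, and a \dfn{real} is an element of $2^\omega$.

\section{Splittings and lexicographic powers}\label{split}

The purpose of this section is to restate $\LN$ in forms which can be
checked in a model. The connection between $\LN$, choice for intervals
and stronger separation properties goes back to \cite{vD}. The passage
from cuts to binary sequences is the classical construction of a
partition tree, see \cite{Tod}; under $\AC$, the embeddability of all
linear orders in the orders $2^\kappa$ is in \cite{Sier}. We give full
proofs, since we need to know that they use no choice.

In the first lemma the cut of a convex set may depend on the sequence
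of steps which produced that set. This will be used in
Section~\ref{wo}.

Let $X$ be a linear order. Let $S$ be a definable partial class
function such that $S(t,C)$, whenever it is defined, is a cut of $C$.
For each binary sequence $t$ of ordinal length we define a convex set
$C_t\subseteq X$, by recursion on the length:
\begin{itemize}
\item $C_\emptyset=X$, and $C_t=\bigcap_{\alpha<\lambda}
C_{t\restriction\alpha}$ if $t$ has limit length $\lambda$;
\item if $S(t,C_t)$ is defined, then $C_{t0}=S(t,C_t)$ and
$C_{t1}=C_t\setminus C_{t0}$;
\item otherwise $C_{t0}=C_t$ and $C_{t1}=\emptyset$.
\end{itemize}
By induction on $\alpha$, each $x\in X$ belongs to $C_t$ for exactly
one $t\in2^\alpha$. We denote that sequence by $t_\alpha(x)$. Clearly
$t_\beta(x)=t_\alpha(x)\restriction\beta$ for $\beta<\alpha$.

\begin{lem}\label{tree}
Suppose that $S(t,C_t)$ is defined whenever $C_t$ has at least two
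points. Let $\kappa$ be the least ordinal which does not inject into
the power set of $X$. Then $t_\kappa\colon X\to2^\kappa$ is an
embedding.
\end{lem}

\begin{proof}
Suppose that $x\neq y$ and $t_\kappa(x)=t_\kappa(y)=t$. Each
$C_{t\restriction\alpha}$ with $\alpha<\kappa$ contains both $x$ and
$y$, so it is properly divided at the next step. These sets therefore
form a strictly decreasing sequence of length $\kappa$, against the
choice of $\kappa$. So $t_\kappa$ is injective.

If $t_\kappa(x)<t_\kappa(y)$, let $r$ be the longest common initial
part of the two sequences. Then $x\in C_{r0}$ and $y\in C_{r1}$, so
$x<y$.
\end{proof}

\begin{prop}\label{monotone}
A linear order which embeds in some $2^\kappa$ has a splitting and is
monotonically normal.
\end{prop}

\begin{proof}
We may assume that $X\subseteq2^\kappa$. For a convex $C\subseteq X$
with at least two points, let $\delta(C)$ be the first coordinate at
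which the members of $C$ do not all agree, and put
\[
\lo(C)=\{z\in C\mid z(\delta(C))=0\},\qquad
\hi(C)=\{z\in C\mid z(\delta(C))=1\}.
\]
The members of $C$ agree below $\delta(C)$, so $\lo(C)$ is a cut of
$C$. Thus $\lo$ is a splitting. If $C$ has fewer than two points, put
$\lo(C)=\hi(C)=\emptyset$.

Let $U$ be open and $x\in U$. Let $K$ be the largest convex subset of
$U$ which contains $x$, and let $K^-$ and $K^+$ consist of the points
of $K$ strictly below and strictly above $x$. Define $\mu(x,U)$ to be
the interior of
\[
\hi(K^-)\cup\{x\}\cup\lo(K^+).
\]

To see that $x\in\mu(x,U)$, suppose that $x$ is not the maximum of
$X$. We find $b>x$ with $(x,b)\subseteq\lo(K^+)$. If $K^+$ has at
least two points, any $b\in\lo(K^+)$ will do. Otherwise, since $U$
contains $[x,b')$ for some $b'>x$, the interval $(x,b')$ has at most
one point. Then $x$ has an immediate successor, which we take as $b$.
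The left side of $x$ is treated symmetrically.

Now suppose that $x\in U\setminus V$ and $y\in V\setminus U$, say with
$x<y$. Let $K$ and $K'$ be the convex sets used for $\mu(x,U)$ and
$\mu(y,V)$, and put $P=K^+$ and $Q=(K')^-$. All of $K$ lies below $y$,
and all of $K'$ lies above $x$. Hence a point $z$ common to $\mu(x,U)$
and $\mu(y,V)$ belongs to $\lo(P)\cap\hi(Q)$. Take $u\in\hi(P)$ and
$v\in\lo(Q)$. Then
\[
x<v<z<u<y,
\]
so $u\in Q$ and $v\in P$ by convexity. The points $z$ and $u$ of $Q$
differ at $\delta(P)$, so $\delta(Q)\leq\delta(P)$. The points $v$ and
$z$ of $P$ differ at $\delta(Q)$, so $\delta(P)\leq\delta(Q)$. But
$z(\delta(P))=0$ and $z(\delta(Q))=1$, a contradiction.
\end{proof}

\begin{prop}\label{converse}
If $\LN$ holds, then every linear order has a splitting.
\end{prop}

\begin{proof}
Let $X$ be a linear order. A convex set with at least two points and
with a minimum or a maximum has an evident cut: take the singleton of
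the minimum if there is one, and otherwise remove the maximum. It
remains to treat the set $\mathcal C$ of non-empty convex subsets of
$X$ which have neither.

Each $C\in\mathcal C$ is determined by the pair $(J,J\cup C)$, where
$J$ is the set of points below all of $C$. The initial segments of $X$
are linearly ordered by inclusion. So the lexicographic order on these
pairs gives a linear order on $\mathcal C$. Consider
\[
Y=\{(C,n,x)\mid C\in\mathcal C,\ n\in\mathbb Z,\
x\in\{-\infty\}\cup C\cup\{+\infty\}\},
\]
ordered lexicographically. Write $a_{C,n}=(C,n,-\infty)$ and
$b_{C,n}=(C,n,+\infty)$, and let $P$ and $Q$ be the sets of all the
$a_{C,n}$ and of all the $b_{C,n}$. They are disjoint. They are also
closed: the complement of $P$ is the union of the open intervals
$(a_{C,n},a_{C,n+1})$, and that of $Q$ is the union of the open
intervals $(b_{C,n-1},b_{C,n})$.

By $\LN$ there are disjoint open sets $U\supseteq P$ and
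$V\supseteq Q$. For $C\in\mathcal C$ put
\[
\sigma(C)=\{x\in C\mid[a_{C,0},(C,0,x)]\subseteq U\}.
\]
This is an initial segment of $C$. It is not empty, because $U$ is a
neighbourhood of $a_{C,0}$ and $C$ has no minimum. It is not all of
$C$: since $V$ is a neighbourhood of $b_{C,0}$ and $C$ has no maximum,
$V$ contains $(C,0,x)$ for some $x\in C$.
\end{proof}

\begin{thm}\label{equiv}
The following are equivalent in $\ZF$.
\begin{enumerate}
\item $\LN$.
\item Every linear order has a splitting.
\item Every linear order embeds in $2^\kappa$ for some ordinal
$\kappa$.
\item Every linear order is monotonically normal.
\end{enumerate}
\end{thm}

\begin{proof}
The implication from (i) to (ii) is Proposition~\ref{converse}. For
(ii) to (iii), apply Lemma~\ref{tree} with $S(t,C)=\sigma(C)$, where
$\sigma$ is a splitting. The other two implications are
Proposition~\ref{monotone} and Remark~\ref{mn}.
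\end{proof}

We next see what must be added to $\LN$ to recover $\AC$.

\begin{prop}\label{cof}
$\LN$ and $\ACWO$ together imply $\CF$.
\end{prop}

\begin{proof}
We may assume that $X$ is non-empty and has no maximum. Then every
non-empty final segment of $X$ has at least two points. Let $\sigma$
be a splitting of $X$. Put $D_0=X$, put
$D_{\alpha+1}=D_\alpha\setminus\sigma(D_\alpha)$ as long as
$D_\alpha\neq\emptyset$, and take intersections at limits. These final
segments decrease strictly, so there is a first $\lambda$ with
$D_\lambda=\emptyset$. It is a limit ordinal, since a cut is a proper
subset. By $\ACWO$ choose $x_\alpha\in\sigma(D_\alpha)$ for
$\alpha<\lambda$. The sequence $(x_\alpha)_{\alpha<\lambda}$ is
increasing. Each $x\in X$ lies in some $\sigma(D_\alpha)$, and then
$x<x_{\alpha+1}$.
\end{proof}

The proof of the next corollary uses the known fact that $\CF$ and
$\OEP$ together imply $\AC$, see \cite{Morris}. We repeat the short
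argument.

\begin{cor}\label{three}
In $\ZF$, the Axiom of Choice is equivalent to the conjunction of
$\LN$, $\ACWO$ and $\OEP$.
\end{cor}

\begin{proof}
$\AC$ implies $\ACWO$ and $\OEP$, and it implies $\LN$ by
Examples~\ref{exs}(a) and Theorem~\ref{equiv}.

Conversely, let $Z$ be a set. Partially order the set of injections
from ordinals into $Z$ by declaring $f<g$ when
$\ran f\subsetneq\ran g$. Extend this to a linear order $\prec$, and
use Proposition~\ref{cof} to obtain a cofinal subset $D$ well-ordered
by $\prec$. The set $Z'=\bigcup_{f\in D}\ran f$ is well-orderable:
order its points by the first $f\in D$ which lists them, and then by
their position in that list. If there were $z\in Z\setminus Z'$, an
enumeration of $Z'\cup\{z\}$ would be strictly above every member of
$D$. Hence $Z'=Z$.
\end{proof}

\section{Definable cuts in Cohen's first model}\label{cohen}

We can now answer van Douwen's question. Add a sequence
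$(a_n)_{n\in\omega}$ of Cohen reals to $\LL$ with finite conditions,
and let $A=\{a_n\mid n\in\omega\}$. \dfn{Cohen's first model} is
$\LL(A)$, the least inner model of $\ZF$ which contains $A$ as an
element. Throughout this section we work inside $\LL(A)$.

For a finite $E\subseteq A$, write $\OD_E$ for the class
$\OD(A,\bar e)$, where $\bar e$ lists $E$ in lexicographic order. A
\dfn{box} is a set of the form
\[
(A\cap U_1)\times\dots\times(A\cap U_n),
\]
where $U_1,\dots,U_n$ are pairwise disjoint basic clopen subsets of
$2^\omega$. Every box is in $\OD_\emptyset$. We use the following
facts from \cite{HL}; see also \cite{JechAC,Rep}.

\begin{thm}[Cohen; Halpern and L\'evy]\label{facts}
The following hold in $\LL(A)$.
\begin{enumerate}
\item The set $A$ is dense in $2^\omega$ and has no countably infinite
subset. In particular, countable choice for sets of reals fails.
\item Every set belongs to $\OD_E$ for some finite $E\subseteq A$.
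\item \textup{(Continuity)} Suppose that $R\subseteq A^n$ is in
$\OD_E$, and that $\bar b\in R$ consists of distinct elements of
$A\setminus E$. Then $\bar b\in B\subseteq R$ for some box $B$.
\item $\BPI$ holds.
\end{enumerate}
\end{thm}

Suppose that $x\in\OD_{E\cup E'}$, and let $\bar b\in A^n$ list
$E'\setminus E$ without repetitions. By letting $\bar b$ vary in a
definition of $x$ we obtain a function $F\in\OD_E$ on $A^n$ with
$F(\bar b)=x$. Here $F$ takes the value $\emptyset$ at those tuples
for which the formula fails to define a set.

The next lemma is also well known.

\begin{lem}\label{support}
For every set $x$ there is a least finite $E\subseteq A$ such that
$x\in\OD_E$.
\end{lem}

\begin{proof}
It suffices to show that $x\in\OD_E\cap\OD_{E'}$ implies $x\in\OD_D$,
where $D=E\cap E'$. Write $x=F(\bar b)=F'(\bar c)$ with
$F,F'\in\OD_D$, where $\bar b$ lists $E\setminus D$ and $\bar c$ lists
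$E'\setminus D$. The entries of $\bar b\bar c$ are distinct and lie
outside $D$. Continuity, applied to the relation
$F(\bar u)=F'(\bar v)$, gives a box $B$ containing $\bar b$ such that
$F(\bar u)=F'(\bar c)$ for all $\bar u\in B$. So $x$ is the only value
of $F$ on $B$, and $x\in\OD_D$.
\end{proof}

\begin{lem}\label{cutcohen}
Every linear order $C\in\OD_E$ with at least two points has a cut in
$\OD_E$.
\end{lem}

\begin{proof}
If $C$ has a point $x\in\OD_E$, then one of $\{z\in C\mid z\leq x\}$
and $\{z\in C\mid z<x\}$ is a cut, and we are done. So assume that it
has no such point.

Take any $x\in C$ and write $x=F(\bar b)$, where $F\in\OD_E$ and
$\bar b$ consists of distinct elements of $A\setminus E$. By
continuity there is a box containing $\bar b$ which $F$ maps into $C$.
Since $A$ is dense, that box contains a tuple $\bar c$ with no entry
in $E$ or in $\bar b$. Thus the entries of $\bar b\bar c$ are distinct
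and lie outside $E$.

Suppose that $F(\bar b)=F(\bar c)$. Continuity, applied to the
relation $F(\bar u)=F(\bar v)$, shows that $F$ is constant on a box
containing $\bar b$. Then $x\in\OD_E$, against the assumption.

So, exchanging the two tuples if necessary, $F(\bar b)<F(\bar c)$ in
$C$. By continuity there are boxes $B$ and $B'$, containing $\bar b$
and $\bar c$ respectively, which $F$ maps into $C$ and which satisfy
\[
F(\bar u)<F(\bar v)\qquad\text{for all }\bar u\in B\text{ and }
\bar v\in B'.
\]
The initial segment
$I=\{z\in C\mid z\leq F(\bar u)\text{ for some }\bar u\in B\}$ is in
$\OD_E$. It contains $F(\bar b)$ and omits $F(\bar c)$, so it is a
cut.
\end{proof}

\begin{thm}\label{mainone}
In Cohen's first model there is a class function, definable from $A$,
which assigns a cut to every linear order with at least two points.
Consequently $\LN$ holds in that model.
\end{thm}

\begin{proof}
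Given such a linear order $C$, let $E$ be the least finite subset of
$A$ with $C\in\OD_E$, which exists by Lemma~\ref{support}. Assign to
$C$ the first of its cuts in the canonical well-ordering of $\OD_E$.
There is one by Lemma~\ref{cutcohen}.

Restricting this class function to the convex subsets of a linear
order $X$ gives a splitting of $X$. Now apply Theorem~\ref{equiv}.
\end{proof}

\begin{cor}\label{corone}
If $\ZF$ is consistent, then $\ZF+\LN+\BPI$ does not prove countable
choice for sets of reals. In particular, $\LN$ does not imply $\AC$
over $\ZF$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{mainone} with Theorem~\ref{facts}(i) and (iv).
\end{proof}

\section{Definable cuts in a model of well-ordered choice}\label{wo}

Countable choice fails in Cohen's first model, so
Corollary~\ref{corone} leaves open whether $\LN$ implies $\AC$ in the
presence of $\DC$. In this section we show that it does not, even in
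the presence of $\ACWO$.

The argument of Section~\ref{cohen} needs two changes. We no longer
have least supports, so we use Lemma~\ref{tree} to provide each convex
set with a canonical parameter. And two generic points need no longer
be mutually generic, so the analogue of Lemma~\ref{cutcohen} requires
a further step.

Let $\PP\in\LL$ be the poset of finite partial functions from
$\omega_1\times\omega$ to $2$, and let $\CC=2^{<\omega}$ be Cohen
forcing. Let $G$ be $\PP$-generic over $\LL$ and put $W=\LL[G]$. In
this section we work in $W$, which satisfies $\ZFC$, and definability
always refers to $W$.

Let $N$ be the class of sets which are hereditarily definable from
ordinals and a real. It is an inner model of $\ZF$ containing all the
reals, see \cite[Chapter~13]{JechST}.

Call a set of ordinals \dfn{small} if it belongs to $\LL[r]$ for some
real $r$. A \dfn{small model} is a model $\LL[u]$ with $u$ small.
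Every element of $\LL[u]$ is in $\OD(u)$. Finitely many small sets can
be coded by a single one. So, if $M$ is a small model and
$c_1,\dots,c_n$ are reals, then $M[c_1,\dots,c_n]$ is a small model
too. By a \dfn{generic} real or tuple of reals over $M$ we mean one in
$W$ which is generic over $M$ for $\CC$ or for $\CC^n$.

The following properties are standard; the method is that of Solovay
\cite{Solovay}.

\begin{lem}\label{factor}
Let $M$ be a small model.
\begin{enumerate}
\item $W$ is a $\PP$-generic extension of $M$.
\item Every condition in $\CC$ is extended by a generic real over $M$.
Every real belongs to $M[c]$ for some generic real $c$ over $M$.
\item Every set of ordinals definable from parameters in $M$ belongs
to $M$.
\item Let $\varphi$ be a formula with parameters in $M$, and let
$\bar c$ be a generic tuple over $M$ such that $\varphi(\bar c)$. Then
$\bar c$ extends a condition $\bar p$ such that $\varphi(\bar d)$
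holds for every generic tuple $\bar d$ over $M$ which extends
$\bar p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $M=\LL[u]$. By the countable chain condition, $u$ belongs to
$\LL[G\restriction\beta]$ for some countable $\beta$, where
$G\restriction\beta$ is the restriction of $G$ to the countable poset
$\PP_\beta$ of conditions with domain in $\beta\times\omega$. By the
intermediate model theorem, $\LL[G\restriction\beta]$ is a generic
extension of $M$ by a suborder $\QQ\in M$ of $\PP_\beta$, see
\cite[Part~I, \S4]{Solovay}. The remaining coordinates of $G$ are
generic for a poset isomorphic to $\PP$. So $W$ is an extension of $M$
by $\QQ\times\PP$, which is equivalent to $\QQ\times\CC\times\PP$. In
$M$ the poset $\QQ\times\CC$ is countable and atomless, hence
equivalent to $\CC$. Finally, $\CC\times\PP$ is equivalent to $\PP$.

(ii) This follows from (i), from the countable chain condition, and
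from the fact that a finite change to a generic real leaves it
generic.

(iii) This follows from (i) and the weak homogeneity of $\PP$.

(iv) For every generic tuple $\bar d$ over $M$, the model $M[\bar d]$
is small. By (i) and weak homogeneity, $\varphi(\bar d)$ holds in $W$
if and only if $M[\bar d]$ satisfies that every condition of $\PP$
forces $\varphi(\bar d)$. Now apply the forcing theorem for $\CC^n$
over $M$ to the latter statement.
\end{proof}

\begin{lem}\label{represent}
Let $u$ be small and let $x\in N$. Then $x=F(c)$ for some function
$F\in\OD(u)$ on the reals and some generic real $c$ over $\LL[u]$.
\end{lem}

\begin{proof}
The set $x$ is defined by a formula from ordinals and a real $r$. By
Lemma~\ref{factor}(ii), $r$ is the value $\tau^c$ of a $\CC$-name
$\tau\in\LL[u]$ at a generic real $c$. Let $F(d)$ be the set defined
by the same formula with $\tau^d$ in place of $r$, or $\emptyset$ if
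the formula then fails to define a set. Since $\tau\in\OD(u)$, also
$F\in\OD(u)$.
\end{proof}

The proof of the next proposition is the familiar argument for models
of this kind, compare \cite{Truss}.

\begin{prop}\label{acwo}
The model $N$ satisfies $\ACWO$, and the reals cannot be well-ordered
in $N$.
\end{prop}

\begin{proof}
Let $(X_\alpha)_{\alpha<\lambda}\in N$ be a family of non-empty sets,
in $\OD(s)$ for a real $s$. Fix a generic real $c$ over $\LL[s]$.
Given $\alpha$, take $x\in X_\alpha$ and write $x=F(d)$ as in
Lemma~\ref{represent}, with $F\in\OD(s)$. By Lemma~\ref{factor}(iv)
there is $p\in\CC$ such that $F(g)\in X_\alpha$ for every generic
$g\supseteq p$ over $\LL[s]$. One such $g$ is obtained by overwriting
the first digits of $c$ with $p$. So $X_\alpha$ has a member in
$\OD(s,c)$. Taking the first such member, for each $\alpha$, defines a
choice function which belongs to $N$.

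If a well-ordering of the reals were in $\OD(s)$, every real would be
in $\OD(s)$, hence in $\LL[s]$ by Lemma~\ref{factor}(iii). That
contradicts Lemma~\ref{factor}(ii).
\end{proof}

\begin{lem}\label{cutwo}
Let $u$ be small. Let $C\in\OD(u)$ be a linear order with at least two
points, all of whose points belong to $N$. Then $C$ has a cut in
$\OD(u)$.
\end{lem}

\begin{proof}
As in Lemma~\ref{cutcohen}, we may assume that no point of $C$ is in
$\OD(u)$. Put $M=\LL[u]$; ``generic'' will mean generic over $M$
unless another model is named. We use repeatedly that a pair $(d,e)$
is generic if and only if $d$ is generic and $e$ is generic over
$M[d]$, and that this condition is symmetric in $d$ and $e$.

Take a point of $C$ and write it as $F(c)$, following
Lemma~\ref{represent}. By Lemma~\ref{factor}(iv) there is
$p\subseteq c$ such that $F(d)\in C$ for every generic $d\supseteq p$.
Let $c'\supseteq p$ be generic over $M[c]$.

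We first check that $F(c)\neq F(c')$. Otherwise there are
$q\subseteq c$ and $q'\subseteq c'$ such that $F(d)=F(d')$ for every
generic pair $(d,d')$ extending $(q,q')$. Given any generic
$d\supseteq q$, take $d'\supseteq q'$ generic over $M[c,d]$. Both
$(d,d')$ and $(c,d')$ are generic pairs, so $F(d)=F(d')=F(c)$. Thus
$F(c)$ is the only value of $F$ on the generic reals extending $q$.
This puts $F(c)$ in $\OD(u)$, against the assumption.

Exchanging $c$ and $c'$ if necessary, we have $F(c)<F(c')$. By
Lemma~\ref{factor}(iv) there are $q,q'\supseteq p$ such that
\begin{equation}\label{less}
F(d)<F(d')\qquad\text{for every generic pair }(d,d')
\text{ extending }(q,q').
\end{equation}
Consider
\[
I=\{z\in C\mid z\leq F(d)\text{ for some generic }d\supseteq q\}.
\]
This is a non-empty initial segment of $C$, and it is in $\OD(u)$. It
remains to prove that $I\neq C$.

Take a generic pair $(e,e')$ extending $(q',q')$. Exchanging the two
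reals if necessary, we may assume that $F(e')\leq F(e)$. We claim that
$F(e)\notin I$. Apply Lemma~\ref{factor}(iv) over the small model
$M[e]$ to the real $e'$. It gives $q''$ with
$q'\subseteq q''\subseteq e'$ such that
\begin{equation}\label{below}
F(g)\leq F(e)\qquad\text{for every }g\supseteq q''
\text{ generic over }M[e].
\end{equation}
Let $d\supseteq q$ be any generic real, and take $g\supseteq q''$
generic over $M[e,d]$. Then $(d,g)$ is a generic pair extending
$(q,q')$, and $g$ is generic over $M[e]$. So \eqref{less} and
\eqref{below} give
\[
F(d)<F(g)\leq F(e).
\]
As $d$ was arbitrary, $F(e)\notin I$.
\end{proof}

\begin{thm}\label{maintwo}
In $N$, every linear order embeds in $2^\kappa$ for some ordinal
$\kappa$. Consequently $N$ satisfies $\LN$.
\end{thm}

\begin{proof}
Let $X\in N$ be a linear order, and let $s$ be a real with
$X\in\OD(s)$. For a binary sequence $t$ of ordinal length and a convex
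$C\subseteq X$, let $S(t,C)$ be the first cut of $C$ in the canonical
well-ordering of $\OD(s,t)$, provided that $C$ has a cut in that
class. The class function $S$ is definable from $s$ and ordinals.
Form, in $W$, the sets $C_t$ which $S$ determines as in
Section~\ref{split}. The recursion shows that $C_t\in\OD(s,t)$.

Suppose that $C_t$ has at least two points, and let $x$ be one of
them. Then $t=t_\alpha(x)$, where $\alpha$ is the length of $t$, so
$t\in\OD(s,x)$. Since $x\in N$, the set of ordinals
\[
u=\{n<\omega\mid s(n)=1\}\cup\{\omega+\xi\mid\xi<\alpha,\ t(\xi)=1\}
\]
is definable from ordinals and a real. It is therefore small, by
Lemma~\ref{factor}(iii). Also $\OD(u)=\OD(s,t)$. By Lemma~\ref{cutwo},
$S(t,C_t)$ is defined.

So Lemma~\ref{tree} applies in $W$ and yields an embedding
$t_\kappa\colon X\to2^\kappa$. This function is in $\OD(s)$. Its
arguments belong to $N$, and so do its values, because
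$t_\kappa(x)\in\OD(s,x)$. Hence $t_\kappa\in N$. The last assertion
follows from Theorem~\ref{equiv}, applied in $N$.
\end{proof}

\begin{cor}\label{cortwo}
If $\ZF$ is consistent, then so is $\ZF+\LN+\ACWO+\DC+\CF$ together
with the statement that the reals cannot be well-ordered.
\end{cor}

\begin{proof}
By Theorem~\ref{maintwo} and Proposition~\ref{acwo}, the model $N$
satisfies $\LN$ and $\ACWO$, hence $\DC$, and has no well-ordering of
the reals. It satisfies $\CF$ by Proposition~\ref{cof}.
\end{proof}

\begin{rem}
The two models show that neither $\ACWO$ nor $\OEP$ can be omitted
from Corollary~\ref{three}. Cohen's first model satisfies $\LN$ and
$\OEP$, while $N$ satisfies $\LN$ and $\ACWO$. By the same corollary,
$\OEP$ and $\BPI$ fail in $N$.
\end{rem}

\section{Conclusion}

Over $\ZF$, the normality of ordered spaces is strictly weaker than
the Axiom of Choice. The same holds for their monotone normality and
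for the embeddability of linear orders in lexicographic powers, since
the three statements are equivalent. They remain strictly weaker when
either the Boolean Prime Ideal Theorem or choice for well-ordered
families is added, and they yield the full axiom when both are added.

Two questions are left open by these results. We do not know whether
$\ACWO$ can be weakened to $\DC$ in Corollary~\ref{three}, and in
particular whether $\LN+\BPI+\DC$ implies $\AC$. Nor do we know
whether $\CF$ implies $\LN$ over $\ZF$. The converse implication
fails, since $\CF$ and $\OEP$ imply $\AC$, so that $\CF$ is false in
Cohen's first model.

\end{document}
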